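\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\br}[2]{\langle #1, #2 \rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\unit}{U}
\DeclareMathOperator{\stunit}{StU}
\DeclareMathOperator{\stlin}{St}
\DeclareMathOperator{\Ker}{Ker}

\title{Relative unitary Steinberg groups without root elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voronetsky's presentation of relative odd unitary
Steinberg groups, for all crossed modules of odd form rings and all ranks
\(\ell \geq 3\). It uses only the shape of the commutator relations and one
generation property of root subgroups, and it treats all roots and all ranks
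alike. The presentations for the types \(\mathsf B_\ell\), \(\mathsf C_\ell\),
\(\mathsf F_4\) are recovered as well.
\end{abstract}

\section{Introduction}

The relative Steinberg group of F.~Keune and J.-L.~Loday \cite{Keune, Loday}
comes with a presentation as a group with an action of the absolute Steinberg
group. As an abstract group it is generated by the conjugates
\(z_\alpha(a, p) = \up{x_{-\alpha}(p)}{x_\alpha(a)}\), and one wants to know
the relations between them. For simply laced root systems S.~Sinchuk
\cite[theorem 9]{Sinchuk} reduced this question to the type \(\mathsf A_3\).
E.~Voronetsky then found complete lists of relations, each involving a root
subsystem of rank at most \(2\), for
\begin{itemize}
\item linear and simply laced Steinberg groups \cite{Linear},
\item odd unitary Steinberg groups of rank \(\ell \geq 3\), associated with a
crossed module of odd form rings \cite[theorem 2]{Unitary},
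\item doubly laced Steinberg groups of rank \(\ell \geq 3\)
\cite[theorem 4]{Unitary}.
\end{itemize}
The later paper \cite[lemma 1]{Cosheaves} states these results in a common
coordinate-free form and refers to \cite{Linear, Unitary} for the proofs.

Let \(G\) be the group given by such a list. The difficulty is to make a root
element \(x\) with a root \(\alpha\) act on \(G\). In \cite{Unitary} this is
done by root elimination: \(G\) is shown to be isomorphic to the analogous
group for the quotient root system \(\Phi / \alpha\). For that purpose the
omitted root subgroups are presented as tensor products and rebuilt inside the
second group. This takes separate calculations for short and ultrashort roots,
and a further ring-theoretic lemma in rank \(3\). After that the conjugacy
calculus has to be constructed a second time.

In this paper we prove the unitary theorem without any of these steps. Take a
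word in the generators from one rank \(2\) subsystem containing \(\alpha\), and
write \(x\) through commutators in \emph{another} such subsystem. It turns out
that \(x\) multiplies the word by a correction term depending only on the image
of the word in the unitary group (lemma \ref{correction}). So all relations of
the first subsystem are preserved at once, whatever they look like. The same
lemma, applied twice, shows that the result does not depend on the choices
(lemma \ref{independence}). Odd form rings enter only in the easy lemma
\ref{unitary-axioms}. The root elimination theorem is neither used nor
reproved.

The presentation itself, the plan of constructing an action on \(G\), and the
conjugacy calculus with its induction on extreme roots are due to Voronetsky,
see \cite[lemma 3]{Linear} and \cite[proposition 1]{Unitary}. We prove the part
of the calculus that we need, starting from a closed formula in rank \(2\).
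Comparing two commutator decompositions of one element is a classical device
in the study of central extensions, cf.\ \cite[\S5]{Milnor}. The new part of
the argument is section \ref{sec-words} together with proposition
\ref{endomorphism}.

Section \ref{sec-unitary} recalls the standard facts about odd unitary groups.
In section \ref{sec-roots} we extract three axioms from them and write down the
relations. The proof occupies sections \ref{sec-calculus}--\ref{sec-pres}, the
main result is theorem \ref{main}. Section \ref{sec-chevalley} deals with the
doubly laced groups.

\section{Relative unitary Steinberg groups} \label{sec-unitary}

We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\). A crossed
module of groups is a \(\mathcal P\)-equivariant homomorphism
\(\delta \colon \mathcal A \to \mathcal P\) such that
\(\up{\delta(a)}b = \up ab\) for \(a, b \in \mathcal A\). Mixed commutators are
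taken in \(\mathcal A \rtimes \mathcal P\).

Odd form rings \cite{Centrality} give an algebraic description of V.~Petrov's
odd unitary groups \cite{Petrov}; we follow the definitions of
\cite[\S2]{Unitary}. An odd form ring \((R, \Delta)\) consists of a ring with
involution \(R\), a group \((\Delta, \dotplus)\) with a right action
\(u \cdot a\) of the multiplicative semigroup of \(R\), and maps
\(\phi \colon R \to \Delta\), \(\pi, \rho \colon \Delta \to R\). Among the
axioms are
\begin{equation} \label{ofr}
\pi(u \cdot a) = \pi(u) a, \qquad
u \cdot (a + b) = u \cdot a \dotplus \phi(\overline b \rho(u) a)
\dotplus u \cdot b.
\end{equation}
Fix a crossed module \(\delta \colon (S, \Theta) \to (R, \Delta)\) of odd form
rings and a strong orthogonal hyperbolic family of rank \(\ell \geq 3\) in
\((R, \Delta)\). The family provides orthogonal idempotents \(e_i \in R\),
\(1 \leq |i| \leq \ell\), with \(\overline{e_i} = e_{-i}\) and
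\(e_i \in R e_j R\) for all \(i, j\). Put
\[S_{ij} = e_i S e_j, \qquad
\Theta^0_j = \{u \in \Theta \cdot e_j \mid e_k \pi(u) = 0 \text{ for all } k\},\]
and define \(R_{ij}\), \(\Delta^0_j\) in the same way.

Let \(\eps_1, \ldots, \eps_\ell\) be the standard basis of \(\mathbb R^\ell\)
and \(\eps_{-i} = -\eps_i\). We assign the root \(\eps_j - \eps_i\) to the
elementary transvections \(T_{ij}(a)\), \(i \neq \pm j\), and the root
\(\eps_j\) to \(T_j(u)\). These roots form a system of type \(\mathsf B_\ell\).
The long roots of \(\mathsf{BC}_\ell\) are not needed, since the subgroup of
\(2\eps_j\) is contained in that of \(\eps_j\).

We take the following basic facts as known, see \cite[\S\S2, 4]{Centrality} and
the summary in \cite[\S\S2--3]{Unitary}.
\begin{itemize}
\item[(U1)] \(\delta \colon \unit(S, \Theta) \to \unit(R, \Delta)\) is a crossed
module of groups, and its semidirect product is
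\(\unit(S \rtimes R, \Theta \rtimes \Delta)\).
\item[(U2)] Over \((S \rtimes R, \Theta \rtimes \Delta)\) the maps \(T_{ij}\),
\(T_j\) are injective homomorphisms,
\(T_{ij}(a) = T_{-j, -i}(-\overline a)\), and for indices with distinct
absolute values
\begin{align*}
[T_{ij}(a), T_{jk}(b)] &= T_{ik}(ab), \\
[T_{-i, j}(a), T_{ji}(b)] &= T_i(\phi(ab)), \\
[T_i(u), T_j(v)] &= T_{-i, j}(-\overline{\pi(u)} \pi(v)), \\
[T_i(u), T_{ij}(a)] &= T_{-i, j}(\rho(u) a)\, T_j(\dotminus u \cdot (-a)).
\end{align*}
All other pairs of root subgroups with linearly independent roots commute.
\item[(U3)] If a set of roots is cut out by a convex cone not containing \(0\),
then every element of the group generated by its root subgroups is a unique
product of root elements, in any prescribed order.
\end{itemize}

The Steinberg group \(\stunit(R, \Delta)\) is the abstract group defined by the
relations (U2) with parameters in \((R, \Delta)\). Let
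\(p_1, p_2 \colon \stunit(S \rtimes R, \Theta \rtimes \Delta) \to
\stunit(R, \Delta)\) be the homomorphisms that are identical on the parameters
from \((R, \Delta)\) and act on those from \((S, \Theta)\) by \(\delta\) and by
zero respectively. The \emph{relative Steinberg group} is
\[\stunit(R, \Delta; S, \Theta) = \Ker(p_2) / [\Ker(p_1), \Ker(p_2)].\]

\section{Root subgroups and rank two relations} \label{sec-roots}

Let \(\Phi\) be a reduced root system of rank at least \(3\). For linearly
independent roots let
\(I(\alpha, \beta) = \Phi \cap (\mathbb R_{>0} \alpha + \mathbb R_{>0} \beta)\).
A \emph{plane} is the set of all roots in the span of two linearly independent
roots, and a subset of a plane is called \emph{planar}. The roots of a plane
lying strictly on one side of one of its roots \(\alpha\) form a
\emph{half-plane} \(H\) with the \emph{boundary}
\(\partial H = \{\alpha, -\alpha\}\). The boundary is regarded as a part of the
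data, and \(\overline H = H \cup \partial H\).

A set of roots is \emph{special} if it is the intersection of \(\Phi\) with a
convex cone not containing \(0\). A root \(\gamma\) of a special set \(X\) is
\emph{extreme} if it spans an extreme ray of the cone generated by \(X\). Then
\(X \setminus \gamma\) is special. We often use two observations.
\begin{itemize}
\item If \(X\) is special and \(-\gamma \notin X\), then \(X \cup \{\gamma\}\)
is contained in a special set.
\item If a special set lies in a hyperplane of a subspace \(W\), then it remains
special after adding all roots of \(W\) strictly on one side of that hyperplane.
\end{itemize}

Consider a crossed module of groups
\(\delta \colon \mathcal A \to \mathcal P\) with subgroups
\(A_\alpha \leq \mathcal A\) and \(P_\alpha \leq \mathcal P\) for
\(\alpha \in \Phi\). For \(X \subseteq \Phi\) let \(A_X\) and \(P_X\) be the
subgroups generated by \(A_\alpha\) and by \(P_\alpha\) with \(\alpha \in X\).
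We impose three axioms.
\begin{itemize}
\item[(R1)] \(\delta(A_\alpha) \leq P_\alpha\) and
\([P_\alpha, A_\alpha] \leq A_\alpha\). For linearly independent
\(\alpha, \beta\) we have \([P_\alpha, P_\beta] \leq P_{I(\alpha, \beta)}\) and
\([P_\alpha, A_\beta] \leq A_{I(\alpha, \beta)}\).
\item[(R2)] For special \(X\) the product maps
\(\prod_{\alpha \in X} P_\alpha \to P_X\) and
\(\prod_{\alpha \in X} A_\alpha \to A_X\) are bijective for any order of the
factors.
\item[(R3)] Every root has two distinct ample planes.
\end{itemize}
Here a plane \(\Pi \ni \alpha\) is \emph{ample} for \(\alpha\) if the following
holds for both \(\beta = \alpha\) and \(\beta = -\alpha\). The group
\(P_\beta\) is generated by the \(\beta\)-components of the commutators
\([u, v]\), and \(A_\beta\) is generated by the \(\beta\)-components of the
commutators \([u, c]\), where \(u \in P_\gamma\), \(v \in P_{\gamma'}\),
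\(c \in A_{\gamma'}\), and \(\gamma, \gamma' \in \Pi\) run over the pairs with
\(\beta \in I(\gamma, \gamma')\). Components refer to the factorization (R2) in
the angular order from \(\gamma\) to \(\gamma'\).

\begin{lemma} \label{unitary-axioms}
The crossed module \(\unit(S, \Theta) \to \unit(R, \Delta)\) with the subgroups
of elementary transvections satisfies \textup{(R1)--(R3)} for
\(\Phi = \mathsf B_\ell\).
\end{lemma}
\begin{proof}
The first two axioms follow from (U1)--(U3). We check (R3) for the groups
\(A_\beta\); the case of \(P_\beta\) is obtained by taking
\((S, \Theta) = (R, \Delta)\).

Since \(e_i \in R e_j R\), we have \(R_{ij} S_{jk} = S_{ik}\) for all indices.
Hence for \(j \neq \pm i, \pm k\) the plane containing \(\eps_j - \eps_i\) and
\(\eps_k - \eps_j\) is ample for \(\eps_k - \eps_i\). The indices \(j\) and
\(-j\) give two distinct planes.

For the root \(\eps_j\) take any \(i \neq \pm j\) and write
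\(e_j = \sum_n x_n y_n\) with \(x_n \in R_{ji}\), \(y_n \in R_{ij}\). By
\eqref{ofr}, an element \(u = u \cdot e_j\) of \(\Theta^0_j\) is a sum of the
elements \((u \cdot x_n) \cdot y_n \in \Theta^0_i \cdot R_{ij}\) and of elements
from \(\phi(S_{-j, j}) = \phi(R_{-j, i} S_{ij})\). So by (U2) the plane
containing \(\eps_i\) and \(\eps_j\) is ample for \(\eps_j\). There are
\(\ell - 1 \geq 2\) such planes.
\end{proof}

Until the end of section \ref{sec-pres} we work with any data satisfying
(R1)--(R3). For an extreme root \(\gamma\) of a special set \(X\) we have
\(P_X = P_{X \setminus \gamma} \rtimes P_\gamma\) and
\(A_X = A_{X \setminus \gamma} \rtimes A_\gamma\). By induction it follows that
homomorphisms defined on the groups \(A_\beta\), \(\beta \in X\), extend to
\(A_X\) as soon as they extend to \(A_Y\) for all planar special
\(Y \subseteq X\).

Next, let \(\Psi\) be the set of roots of a subspace lying strictly on one side
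of its hyperplane \(W_0\). By (R1), the groups \(P_\gamma\) with
\(\gamma \in W_0\) normalize \(P_\Psi\) and \(A_\Psi\). If \(t \in \mathcal A\)
is a product of elements from \(A_\gamma\) and \(P_\gamma\) with
\(\gamma \in W_0\), then
\begin{equation} \label{levi}
\up t{A_\Psi} = A_\Psi, \qquad [t^{-1}, u] \in A_\Psi \text{ for } u \in P_\Psi.
\end{equation}

Let \(E\) and \(\widehat E\) be the colimits of the groups \(P_X\) and
\(A_X \rtimes P_X\) over planar special sets \(X\). Define
\(p_1, p_2 \colon \widehat E \to E\) by \(p_1(ap) = \delta(a) p\) and
\(p_2(ap) = p\), and put
\[N = \Ker(p_2) / [\Ker(p_1), \Ker(p_2)].\]
This is a crossed module over \(E\) via \(p_1\), generated by the
\(E\)-conjugates of the groups \(A_\alpha\). In the unitary case (U2) and (U3)
give \(E = \stunit(R, \Delta)\) and \(N = \stunit(R, \Delta; S, \Theta)\).

Let \(G\) be the group with the generators \(z_\alpha(a, p)\) for roots
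\(\alpha\), \(a \in A_\alpha\), \(p \in P_{-\alpha}\), and \(z_H(b, q)\) for
half-planes \(H\), \(b \in A_H\), \(q \in P_{-H}\), and with the following
relations.
\begin{itemize}
\item[(Add)] \(z_\alpha\) and \(z_H\) are homomorphisms in the first argument.
\item[(Simp)] \(z_H(a, p) = z_\alpha(a, p)\) for \(\alpha \in H\).
\item[(Comm)] \(\up{z_\alpha(a, p)}{z_H(b, q)} = z_H(\up lb, \up lq)\) for
\(\alpha \in \partial H\), where \(l = p\, \delta(a)\, p^{-1}\).
\item[(HW)] Let \(\Sigma\) be a positive system of a plane with the simple roots
\(\gamma, \gamma'\), let \(H = \Sigma \setminus \gamma\) and
\(H' = \Sigma \setminus \gamma'\). If \(b \in A_{H \cap H'}\) and \(qy = q'y'\)
with \(q \in P_{-H}\), \(y \in P_{-\gamma}\), \(q' \in P_{-H'}\),
\(y' \in P_{-\gamma'}\), then \(z_H(\up yb, q) = z_{H'}(\up{y'}b, q')\).
\item[(Delta)] \(\up{z_{-\alpha}(d, 1)}{z_\alpha(a, p)} =
z_\alpha(a, \delta(d) p)\).
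\end{itemize}
The elements \(\up pa\) and \(\up qb\) satisfy these relations in \(N\) and in
\(\mathcal A\), because both are crossed modules. So we have homomorphisms
\(\mu \colon G \to N\) and \(G \to \mathcal A\).

In the unitary case this is the presentation of
\cite[proposition 1]{Unitary}. Indeed, the generators \(z_\alpha\) are denoted
there by \(Z_{ij}\) and \(Z_j\), and the half-planes of the irreducible planes
are as follows.
\[\begin{array}{c|c|c}
H & \partial H & z_H \\ \hline
\{\eps_k - \eps_i,\ \eps_k - \eps_j\} & \pm(\eps_j - \eps_i) &
Z_{i \oplus j, k},\ Z_{-k, (-i) \oplus (-j)} \\
\{\eps_i,\ \eps_i + \eps_j,\ \eps_j\} & \pm(\eps_j - \eps_i) & Z_{i \oplus j} \\
\{\eps_j - \eps_i,\ \eps_j,\ \eps_j + \eps_i\} & \pm \eps_i & Z_j^{\ominus i}
\end{array}\]
The relations (Sym) of \cite{Unitary} identify different names of one generator,
and (Add), (Delta) are the same as ours. In a reducible plane a half-plane is a
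single root, so \(z_H\) is redundant and (Comm) is a commutation relation. This
accounts for the first two cases of (Comm) in \cite{Unitary}, and the other
three correspond to the rows of the table. The two cases of (HW) there are our
(HW) for
\begin{align*}
qy &= T_{ij}(*)\, T_{ik}(*)\, T_{jk}(*), & b &= T_{ki}(*); \\
qy &= T_i(*)\, T_{-i, j}(*)\, T_j(*)\, T_{ij}(*), & b &= T_{-j}(*)\, T_{i, -j}(*).
\end{align*}
Finally, in \cite{Unitary} the relation (Simp) is imposed for at least one
half-plane \(H \ni \alpha\) in each irreducible plane through \(\alpha\). This
implies it for all of them. Namely, the half-planes of a plane that contain
\(\alpha\) form a chain whose neighbours are pairs \(H, H'\) as in (HW), and
(HW) with \(y = y' = 1\) gives \(z_H(a, p) = z_{H'}(a, p)\).

\section{Conjugacy calculus} \label{sec-calculus}

We construct elements \(\br gb \in G\) playing the role of \(\up gb\). First fix
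a plane \(\Pi\), a special set \(X \subseteq \Pi\), and \(g \in P_X\). For a
half-plane \(H \subseteq \Pi\) there is a unique decomposition \(g = g_1 g_2\)
with \(g_1 \in P_{X \cap -H}\) and \(g_2 \in P_{X \cap \overline H}\). Put
\[\br gb = z_H(\up{g_2}b, g_1) \quad \text{for } b \in A_H.\]
This is a homomorphism in \(b\), it does not change if \(X\) is enlarged, and
\begin{equation} \label{planar-chev}
\br{gy}b = \br g{\up yb} \quad
\text{for } y \in P_{X \cap \overline H},\ b \in A_H.
\end{equation}

\begin{lemma} \label{planar}
\begin{enumerate}
\item For \(b \in A_\beta\) the element \(\br gb\) does not depend on the
half-plane \(H \ni \beta\) of \(\Pi\).
\item Every \(\br gb\) is a product of generators \(z_\beta\) with
\(\beta \in \Pi\).
\item \(\up{\br 1d}{z_H(b, q)} = z_H(b, \delta(d) q)\) for \(d \in A_{-H}\).
\item If \(Y\) is a positive system of \(\Pi\) and \(g \in P_{-Y}\), then the
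maps \(\br g-\) on \(A_\beta\), \(\beta \in Y\), extend to a homomorphism
\(A_Y \to G\).
\end{enumerate}
\end{lemma}
\begin{proof}
1. It is enough to compare \(H\) and \(H'\) as in (HW). Write \(g = g_- g_+\)
with \(g_\pm \in P_{X \cap \pm \Sigma}\). Then \(\up{g_+}b \in A_{H \cap H'}\),
and the claim is (HW) for this element and \(qy = q'y' = g_-\).

2. Let \(b \in A_\beta\). If \(X \subseteq \{-\beta\}\), then
\(\br gb = z_\beta(b, g)\). Otherwise \(X\) has an extreme root
\(\gamma \neq -\beta\), and some half-plane \(H \ni \beta\) has
\(\gamma \in \overline H\). For \(g = g'y\) with
\(g' \in P_{X \setminus \gamma}\), \(y \in P_\gamma\) we get
\(\br gb = \br{g'}{\up yb}\). We call this step \emph{peeling} \(\gamma\). The
claim follows by induction on \(|X|\).

3. We may assume that \(d \in A_\gamma\) for some \(\gamma \in X = -H\). We show
that \(\up{\br 1d}{\br gb} = \br{\delta(d) g}b\) for all \(g \in P_X\) and all
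\(b\). Both sides are multiplicative in \(b\) and satisfy \eqref{planar-chev},
so peeling reduces us to \(b \in A_\beta\) and
\(g \in P_{X \cap \{-\beta\}}\). For \(\beta = -\gamma\) the identity is
(Delta). For \(\beta = \gamma\) we have \(g = 1\), and it is (Add). Otherwise it
is (Comm) for \(z_\gamma(d, 1)\) and the half-plane bounded by \(\gamma\) that
contains \(\beta\).

4. Write \(Y = H \cup \{\alpha\}\) with \(\alpha \in \partial H\), and
\(g = qp\) with \(q \in P_{-H}\), \(p \in P_{-\alpha}\). Since
\(A_Y = A_H \rtimes A_\alpha\), we have to prove
\(\up{\br ga}{\br gb} = \br g{\up ab}\) for \(a \in A_\alpha\), \(b \in A_H\).
Let \(H'\) be obtained from the positive system \(-H \cup \{\alpha\}\) by
removing its simple root different from \(\alpha\). Put \(q_1 = p^{-1} q p\) and
\(t = \up pa\). Then \([q_1, a] \in A_{H' \cap -H}\), and \eqref{planar-chev}
for \(H'\) and for \(-H\) gives
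\[\br ga = \br{p q_1}a = \br p{[q_1, a]} \br pa
= \br 1{[q, t]}\, z_\alpha(a, p).\]
By (Comm) and part 3, this element conjugates \(\br gb = z_H(\up pb, q)\) to
\[z_H\bigl(\up{pa}b,\ [q, \delta(t)]\, \up{\delta(t)}q\bigr)
= z_H(\up{pa}b, q) = \br g{\up ab}. \qedhere\]
\end{proof}

\begin{prop} \label{calculus}
These maps extend to maps \(\br -- \colon P_X \times A_Y \to G\) for all special
sets \(X\) and \(Y\), compatible with enlarging \(X\) and \(Y\), such that
\begin{itemize}
\item[\textup{(C1)}] \(\br g{bb'} = \br gb \br g{b'}\);
\item[\textup{(C2)}] \(\br{gy}b = \br g{\up yb}\) for \(y \in P_{X \cap Y}\).
\end{itemize}
For fixed \(X\), a family of maps compatible with enlarging \(Y\) and satisfying
\textup{(C1)}, \textup{(C2)} is determined by its values at the pairs \((p, b)\)
with \(b \in A_\beta\), \(p \in P_{X \cap \{-\beta\}}\).
\end{prop}
\begin{proof}
The last claim follows by peeling. We construct the maps by induction on
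\(|X|\). Let \(g \in P_X\) and \(b \in A_\beta\). If
\(X \subseteq \{-\beta\}\), put \(\br gb = z_\beta(b, g)\). Otherwise choose an
extreme root \(\gamma \neq -\beta\), write \(g = g'y\) with
\(g' \in P_{X \setminus \gamma}\), \(y \in P_\gamma\), and put
\(\br gb = \br{g'}{\up yb}\).

If \(X \cup \{\beta\}\) is planar, then by induction and \eqref{planar-chev} we
obtain the element defined above. In particular, it does not depend on
\(\gamma\). Suppose that \(X \cup \{\beta\}\) is not planar, and let
\(\gamma' \neq -\beta\) be another extreme root. If \(\beta, \gamma, \gamma'\)
lie in a special set, write \(g = g_0 h\) with
\(g_0 \in P_{X \setminus \{\gamma, \gamma'\}}\) and
\(h \in P_{\gamma'} P_\gamma\). By (C2) for \(X \setminus \gamma\) and
\(X \setminus \gamma'\), both choices give \(\br{g_0}{\up hb}\). If they do not
lie in a special set, then they span a plane. In this case we compare each of
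\(\gamma, \gamma'\) with an extreme root outside this plane.

It suffices to prove (C1) for planar \(Y\). If \(-\gamma \notin Y\) for some
extreme root \(\gamma\) of \(X\), then \(b \mapsto \br{g'}{\up yb}\) is the
required homomorphism on \(A_Y\). Otherwise \(X \subseteq -Y\). Then we enlarge
\(Y\) to a positive system of a plane and use lemma \ref{planar}(4).

It suffices to prove (C2) for \(y \in P_\alpha\) and \(b \in A_\beta\). If
\(X \cup \{\beta\}\) is planar, this is \eqref{planar-chev}. Otherwise take an
extreme root \(\gamma\) outside the span of \(\alpha\) and \(\beta\), so that
the three roots lie in a special set. For \(g = g' y_0\) with
\(g' \in P_{X \setminus \gamma}\), \(y_0 \in P_\gamma\) we get
\[\br{gy}b = \br{g'\, \up{y_0}y}{\up{y_0}b} = \br{g'}{\up{y_0 y}b}
= \br g{\up yb}.\]

Finally, \(\br pb = z_\beta(b, p)\) for \(b \in A_\beta\) and
\(p \in P_{X \cap \{-\beta\}}\) by induction. So by uniqueness the new maps
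restrict to the old ones for special subsets of \(X\).
\end{proof}

The sets \(X\) and \(Y\) are omitted from the notation. Different choices of
them are always compared through inclusions of special sets.

\section{Lemmas about words} \label{sec-words}

A \emph{letter} in a plane \(\Pi\) is a pair \((q, c) \in P_{-H} \times A_H\)
together with the half-plane \(H \subseteq \Pi\). A \emph{word} in \(\Pi\) is a
finite sequence \(k = (q_1, c_1) \cdots (q_n, c_n)\) of such letters, and
\(k^{-1} = (q_n, c_n^{-1}) \cdots (q_1, c_1^{-1})\). Put
\[[k] = \prod_i \br{q_i}{c_i} \in G, \qquad
\overline k = \prod_i \up{q_i}{c_i} \in \mathcal A, \qquad
g * k = \prod_i \br{\up g{q_i}}{\up g{c_i}} \in G.\]
Thus \(\overline k\) is the image of \([k]\) in \(\mathcal A\). We call \(k\) an
\emph{\(\alpha\)-word} if all its half-planes have the boundary
\(\{\alpha, -\alpha\}\).

The element \(g * k\) is used in two situations. Let \(W\) be a
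three-dimensional subspace containing \(\Pi\), and let \(\Phi^+\), \(\Phi^-\) be
the sets of roots of \(W\) on the two sides of \(\Pi\).
\begin{itemize}
\item Let \(g \in P_{\Phi^\pm}\). For a letter \((q, c)\) we have
\(\up gq \in P_{-H \cup \Phi^\pm}\) and \(\up gc \in A_{H \cup \Phi^\pm}\), and
\(\br{\up gq}{\up gc} = \br{gq}c\) by (C2).
\item Let \(k\) be an \(\alpha\)-word, \(\Pi' \subseteq W\) be another plane
containing \(\alpha\), and \(g \in P_{\Pi'}\). For a letter \((q, c)\) we have
\(\up gq \in P_F\) and \(\up gc \in A_{-F}\), where \(F\) consists of the roots
of \(W\) strictly on the same side of \(\Pi'\) as \(-H\).
\end{itemize}

\begin{lemma} \label{words}
Let \(k\) be a word in \(\Pi\) and \(t = \overline k\). For
\(v \in P_{\Phi^+} \cup P_{\Phi^-}\) and \(d \in A_{\Phi^+} \cup A_{\Phi^-}\) we
have
\begin{align}
\up{v * k}{\br vd} &= \br v{\up td}, \label{conj} \\
v * k &= [k]\, \br 1{[t^{-1}, v]}. \label{one-step}
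\end{align}
In the second situation, for \(u \in P_{\Pi' \cap \Phi^\pm}\) and
\(v \in P_{\Pi' \cap \Phi^\mp}\) we also have
\begin{equation} \label{two-step}
(vu) * k = (v * k)\, \br v{[t^{-1}, u]}.
\end{equation}
\end{lemma}
\begin{proof}
First let \(k = (q, c)\) be a letter with the half-plane \(H\). Take a special
set \(Z \supseteq -H\) and \(g \in P_Z\). The sets \(-H \cup \Phi^\pm\) and
\(H \cup \Phi^\pm\) are special. Applying (C2) to the former and (C1) to the
latter, we get \(\br{gq}d = \br g{\up qd}\) and
\[\up{\br{gq}c}{\br gd} = \up{\br{gq}c}{\br{gq}{\up{q^{-1}}d}}
= \br{gq}{\up{cq^{-1}}d} = \br g{\up td}.\]
For \(g = v\) this is \eqref{conj}.

Now suppose that \(u \in P_{\Phi^\pm}\) and
\([q^{-1}, u] \in P_{Z \cap \Phi^\pm}\). Since \(\up uq = q\, [q^{-1}, u]\),
(C2) for \(H \cup \Phi^\pm\) gives
\begin{equation} \label{letter}
\begin{split}
\br{g\, \up uq}{\up uc} &= \br{gq}{\up{q^{-1} u q}c}
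= \br{gq}c\, \br{gq}{[c^{-1}, q^{-1} u q]} \\
&= \br{gq}c\, \br g{[t^{-1}, u]}.
\end{split}
\end{equation}
Taking \(g = 1\) and \(Z = -H \cup \Phi^\pm\) we obtain \eqref{one-step}. For
\eqref{two-step} take \(g = v\) and \(Z = F \cup (\Pi' \cap \Phi^\mp)\). Here
\([q^{-1}, u] \in P_{F \cap \Phi^\pm}\) by (R1). By (C2) for
\(-F \cup (\Pi' \cap \Phi^\mp)\), the left hand side of \eqref{letter} equals
\(\br{\up{vu}q}{\up{vu}c} = (vu) * k\).

The identity \eqref{conj} clearly passes to products of words. So do the other
two, by \eqref{conj} and
\([(tt')^{-1}, u] = \up{t'^{-1}}{[t^{-1}, u]}\; [t'^{-1}, u]\).
\end{proof}

Fix a root \(\alpha\). Let \(L \leq \mathcal P\) be generated by \(P_\alpha\)
and \(P_{-\alpha}\), and let \(B \leq \mathcal A\) be generated by the
\(L\)-conjugates of \(A_\alpha\) and \(A_{-\alpha}\), so that
\(\delta(B) \leq L\). The group \(L\) acts on the \(\alpha\)-words in each plane
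by \(\up l{(q, c)} = (\up lq, \up lc)\). The next lemma is the key step.

\begin{lemma} \label{correction}
Let \(\Pi'\) be an ample plane for \(\alpha\), \(y \in L\), and \(t \in B\).
Then there is an \(\alpha\)-word \(w\) in \(\Pi'\) such that
\[[\up{ly}k] = [\up lk]\, [\up lw]\]
for all \(l \in L\) and all \(\alpha\)-words \(k\) with \(\overline k = t\) in
all planes other than \(\Pi'\).
\end{lemma}
\begin{proof}
If \(w\) and \(w'\) work for \(y\) and \(y'\), then \(w\, \up y{w'}\) works for
\(yy'\) and \(\up{y^{-1}}{w^{-1}}\) works for \(y^{-1}\). So we may assume that
\(y\) is the \(\pm\alpha\)-component of a commutator
\([u_0, v] = u_1 y v_1\) from the definition of an ample plane. Here
\(u_0, u_1 \in P_H\) and \(v, v_1 \in P_{-H}\) for a half-plane
\(H \subseteq \Pi'\) bounded by \(\alpha\). With \(u = u_1^{-1} u_0\),
\(v' = v_1 v\), \(u' = u_0\) we get
\[uv = y v' u', \qquad u, u' \in P_H, \quad v, v' \in P_{-H}.\]

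By \eqref{levi}, the word
\[D(u, v) = \bigl(1, [t^{-1}, u]\bigr) \bigl(u, [t^{-1}, v]\bigr)\]
is an \(\alpha\)-word in \(\Pi'\), and so is \(D(v', u')\). Apply
\eqref{two-step} and \eqref{one-step} to \(\up lk\), \(\up lu\), \(\up lv\). This
gives
\[(luv) * k = (\up lu\, \up lv) * \up lk = [\up lk]\, [\up l{D(u, v)}].\]
In the same way, \((l y v' u') * k = [\up{ly}k]\, [\up{ly}{D(v', u')}]\). The
left hand sides coincide, so
\(w = D(u, v)\, \bigl(\up y{D(v', u')}\bigr)^{-1}\) is as required.
\end{proof}

\begin{lemma} \label{equal-words}
Let \(k\) and \(k'\) be \(\alpha\)-words with \([k] = [k']\) and
\(\overline k \in B\). Suppose that some ample plane for \(\alpha\) differs from
the planes of both words; by \textup{(R3)} this is so if the words lie in one
plane. Then \([\up yk] = [\up y{k'}]\) for all \(y \in L\).
\end{lemma}
\begin{proof}
We have \(\overline k = \overline{k'}\), so lemma \ref{correction} with
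\(l = 1\) gives the same factor \([w]\) for both words.
\end{proof}

Let \(\beta = \pm\alpha\) and \(a \in A_\beta\). We say that an \(\alpha\)-word
\(m\) in an ample plane for \(\alpha\) \emph{represents} \(a\) if
\[[\up ym] = \br ya \quad \text{for all } y \in P_\alpha \cup P_{-\alpha}.\]
Then \(\overline m = a\) and \([\up pm] = z_\beta(a, p)\) for
\(p \in P_{-\beta}\).

\begin{lemma} \label{independence}
Every \(a \in A_\beta\) has a representing word \(m\) in every ample plane for
\(\alpha\). For \(x \in P_\alpha\) and \(p \in P_{-\beta}\) the element
\([\up{xp}m]\) depends neither on the plane nor on the word.
\end{lemma}
\begin{proof}
Products and inverses of representing words represent products and inverses. So
for the existence we may assume that \(a\) is the \(\beta\)-component of
\([q, c]\), where \(q \in P_\gamma\), \(c \in A_{\gamma'}\), and
\(\beta \in I(\gamma, \gamma')\). Then \(a = c_1\, \up qc\; c_2\) with
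\(c_1 \in A_{I(\gamma, \beta)}\) and
\(c_2 \in A_{I(\beta, \gamma') \cup \{\gamma'\}}\). Put
\(m = (1, c_1)(q, c)(1, c_2)\). For \(y \in P_{\pm\alpha}\) the rule (C2) gives
\[\br 1{\up y{c_i}} = \br y{c_i}, \qquad
\br{\up yq}{\up yc} = \br{yq}c = \br y{\up qc},\]
so \([\up ym] = \br ya\) by (C1).

Let \(m_1\) and \(m_2\) represent \(a\). If they lie in one plane, apply lemma
\ref{equal-words} to \(\up p{m_1}\) and \(\up p{m_2}\). Otherwise apply lemma
\ref{correction} to the plane of \(m_2\), \(y = p\), and \(t = a\). It gives a
word \(w\) in that plane such that for \(l = 1\) and for \(l = x\)
\[[\up{lp}{m_1}] = [\up l{m_1}]\, [\up lw] = \br la\, [\up lw]
= [\up l{(m_2 w)}].\]
The case \(l = 1\) says that \([m_2 w] = z_\beta(a, p) = [\up p{m_2}]\). The
words \(m_2 w\) and \(\up p{m_2}\) lie in one plane, so
\([\up x{(m_2 w)}] = [\up{xp}{m_2}]\) by lemma \ref{equal-words}. Now the case
\(l = x\) gives \([\up{xp}{m_1}] = [\up{xp}{m_2}]\).
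\end{proof}

\section{Presentation of relative unitary Steinberg groups} \label{sec-pres}

\begin{prop} \label{endomorphism}
For every \(x \in P_\alpha\) there is an endomorphism \(\theta_x\) of \(G\) such
that \(\theta_x \br gb = \br{xg}b\) whenever \(g \in P_X\) for a special set
\(X\) not containing \(-\alpha\).
\end{prop}
\begin{proof}
On the generators \(z_\beta\) put
\[\theta_x z_\beta(c, q) = \begin{cases}
\br{xq}c & \text{for } \beta \neq \pm\alpha, \\
[\up{xq}m] & \text{for } \beta = \pm\alpha, \text{ where } m
\text{ represents } c.
\end{cases}\]
This is well defined by lemma \ref{independence} and multiplicative in \(c\). By
lemma \ref{planar}(2), each \(z_H\) may be replaced with a product of generators
\(z_\beta\) from the plane of \(H\). Every defining relation of \(G\) involves
one plane only. Hence it suffices to prove the following: if a formal product
\(r\) of generators \(z_\beta\) with roots in a plane \(\Pi\) is trivial in
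\(G\), then \(\theta_x(r) = 1\).

If \(\alpha \notin \Pi\), regard \(r\) as a word \(k\) in \(\Pi\). Then
\([k] = 1\) and \(\overline k = 1\), so \(\theta_x(r) = x * k = 1\) by
\eqref{one-step}.

Let \(\alpha \in \Pi\). Choose distinct ample planes \(\Pi_1\), \(\Pi_2\) for
\(\alpha\) with \(\Pi_2 \neq \Pi\). Replace each factor \(z_\beta(c, q)\) of
\(r\) by an \(\alpha\)-word: by the letter \((q, c)\) in \(\Pi\) if
\(\beta \neq \pm\alpha\), and by \(\up qm\) with \(m\) a representing word in
\(\Pi_1\) if \(\beta = \pm\alpha\). In both cases \(\theta_x\) is computed by
applying \(x\) to the word. If \(\Pi = \Pi_1\), we obtain one \(\alpha\)-word
\(k\) with \([k] = 1\). Comparing it with the empty word, we get
\(\theta_x(r) = [\up xk] = 1\) by lemma \ref{equal-words}.

It remains to consider \(\Pi \neq \Pi_1\). We claim that
\begin{equation} \label{normalize}
\up{[m]}{[k]} = [\up{\delta(t)}k]
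\end{equation}
for any \(\alpha\)-word \(k\) in \(\Pi\) and any \(\alpha\)-word \(m\) in
\(\Pi_1\) with \(t = \overline m \in B\). Indeed, let \((v, d)\) be a letter in
\(\Pi\) whose half-plane is bounded by \(\alpha\). By \eqref{conj} and
\eqref{one-step} for the word \(m\), the element \([m]\, \br 1{[t^{-1}, v]}\)
conjugates \(\br vd\) to \(\br v{\up td}\). By \eqref{levi} and lemma
\ref{planar}(3), its second factor conjugates \(\br vd\) to
\(\br{\up{\delta(t)^{-1}}v}d\). Replacing \(v\) with \(\up{\delta(t)}v\), we
obtain \eqref{normalize}.

The rule \eqref{normalize} applies equally to \(\up xm\) and \(\up xk\). So we
may move all the words in \(\Pi_1\) to the right, simultaneously in \(r\) and in
\(\theta_x(r)\). This gives
\[1 = [k]\, [m], \qquad \theta_x(r) = [\up xk]\, [\up xm]\]
for some \(\alpha\)-words \(k\) in \(\Pi\) and \(m\) in \(\Pi_1\) with
\(\overline m \in B\). Both planes differ from \(\Pi_2\), so lemma
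\ref{equal-words} for \(k\) and \(m^{-1}\) shows that \(\theta_x(r) = 1\).

Thus \(\theta_x\) is an endomorphism. Both sides of the formula in the statement
satisfy (C1) and (C2). By proposition \ref{calculus}, it is enough to compare
them for \(b \in A_\beta\) and \(g \in P_{X \cap \{-\beta\}}\). For
\(\beta \neq \pm\alpha\) they agree by definition. For \(\beta = \pm\alpha\) we
have \(xg \in P_\alpha\), so \([\up{xg}m] = \br{xg}b\) for a word \(m\)
representing \(b\).
\end{proof}

\begin{theorem} \label{abstract}
Under the axioms \textup{(R1)--(R3)} the homomorphism \(\mu \colon G \to N\) is
an isomorphism.
\end{theorem}
\begin{proof}
We first show that the maps \(\theta_x\) define an action of \(E\) on \(G\). Fix
a plane \(\Pi\). The group \(G\) is generated by the elements \(\br qc\) such
that \(q \in P_X\), where the special set \(X\) lies strictly on one side of
\(\Pi\) in a three-dimensional subspace. Indeed, \(z_\beta\) is of this form for
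\(\beta \notin \Pi\). For \(\beta \in \Pi\) it is the value of a \(\beta\)-word
in an ample plane different from \(\Pi\), by (R3) and lemma \ref{independence}.
If \(\Sigma \subseteq \Pi\) is special, then \(\Sigma \cup X\) lies in a special
set. So for root elements \(x_1, \ldots, x_n\) with roots in \(\Sigma\)
\[\theta_{x_1} \cdots \theta_{x_n} \br qc = \br{x_1 \cdots x_n q}c.\]
Hence the composition depends only on \(x_1 \cdots x_n \in P_\Sigma\), and it is
the identity if this product is trivial. This gives the action.

For special \(\Sigma\), root elements \(x \in P_\Sigma\), and
\(b \in A_\Sigma\) we have \(\theta_x \br 1b = \br 1{\up xb}\). So there is a
homomorphism \(\widehat E \to G \rtimes E\) that is identical on \(E\) and sends
\(b\) to \(\br 1b\). It maps \(\Ker(p_2)\) to \(G\).

For any \(\alpha\), lemma \ref{independence} shows that \(G\) is generated by
the elements \(z_H(c, q)\) with \(\alpha \in \partial H\), and
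\begin{equation} \label{action}
\theta_x z_H(c, q) = z_H(\up xc, \up xq) \quad \text{for } x \in P_\alpha.
\end{equation}
Together with (Comm) this shows that \(\theta_{\delta(a)}\) is the conjugation
by \(z_\alpha(a, 1)\) for \(a \in A_\alpha\). The elements \(a^{-1} \delta(a)\)
generate \(\Ker(p_1)\) as a normal subgroup, so the image of \(\Ker(p_1)\)
centralizes \(G\). We obtain a homomorphism \(\nu \colon N \to G\) with
\(\nu(\up pa) = \theta_p \br 1a = z_\alpha(a, p)\) for \(p \in P_{-\alpha}\).
Thus \(\nu \mu\) is the identity. Finally, \(\mu\) is \(E\)-equivariant by
\eqref{action}, and its image contains all \(A_\alpha\). So \(\mu\) is
surjective.
\end{proof}

\begin{theorem} \label{main}
Let \(\delta \colon (S, \Theta) \to (R, \Delta)\) be any crossed module of odd
form rings, and fix a strong orthogonal hyperbolic family of rank
\(\ell \geq 3\) in \((R, \Delta)\). Then the conjugates \(z_\alpha(a, p)\),
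\(z_H(b, q)\) and the relations \textup{(Add)}, \textup{(Simp)},
\textup{(Comm)}, \textup{(HW)}, \textup{(Delta)} form a presentation of
\(\stunit(R, \Delta; S, \Theta)\) as an abstract group. Equivalently, this group
is presented by the list in \textup{\cite[proposition 1]{Unitary}}.
\end{theorem}
\begin{proof}
Combine lemma \ref{unitary-axioms} and theorem \ref{abstract}. The two lists
were identified in section \ref{sec-roots}.
\end{proof}

\section{Relative doubly laced Steinberg groups} \label{sec-chevalley}

Theorem \ref{abstract} applies directly to a Chevalley group
\(\mathcal P = \mathrm G(\Phi, K)\) of any irreducible type of rank at least
\(3\) and a crossed module of commutative rings \(\mathfrak a \to K\). One takes
the kernel of
\(\mathrm G(\Phi, \mathfrak a \rtimes K) \to \mathrm G(\Phi, K)\) as
\(\mathcal A\). Every root lies in two planes of type \(\mathsf A_2\) or
\(\mathsf B_2\). They are ample, because all structure constants in the
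commutator of two simple root elements of such a plane are \(\pm 1\).

In \cite[\S\S9--10]{Unitary} the ring is replaced with a pair \((K, K')\) of
type \(\mathsf B\), \(\mathsf C\), or \(\mathsf F\), whose members parametrize
the short and the long root elements. We take from there the definitions and two
facts coming from explicit constructions. First, a pair of type \(\mathsf F\) is
also a pair of types \(\mathsf B\) and \(\mathsf C\). Second, for a crossed
module of pairs of type \(\mathsf B\) or \(\mathsf C\) there is a crossed module
of odd form rings with a strong orthogonal hyperbolic family of rank \(\ell\),
whose root subgroups and commutator formulas are those of the type
\(\mathsf B_\ell\) or \(\mathsf C_\ell\) respectively. For a general pair of type
\(\mathsf F\) no ambient group is given, so we glue the actions from subsystems
of rank \(3\), following \cite[theorem 9]{Sinchuk} and \cite[\S10]{Unitary}.

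\begin{theorem} \label{doubly-laced}
Let \(\Phi\) be \(\mathsf B_\ell\) or \(\mathsf C_\ell\) with \(\ell \geq 3\), or
\(\mathsf F_4\). For a crossed module
\((\mathfrak a, \mathfrak b) \to (K, K')\) of pairs of the corresponding type,
the group \(\stlin(\Phi; K, K'; \mathfrak a, \mathfrak b)\) has the presentation
from section \ref{sec-roots}.
\end{theorem}
\begin{proof}
The first two types are covered by theorem \ref{main}, so let
\(\Phi = \mathsf F_4\). The roots in the span of three independent roots form a
system of type \(\mathsf B_3\), \(\mathsf C_3\), or
\(\mathsf A_1 \times \mathsf A_2\). Call it \emph{good} in the first two cases.
Every plane lies in a good subsystem, and so do any two irreducible planes with
a common root. For a good \(\Psi\) the results above apply to the corresponding
group \(G_\Psi\), which maps to \(G\).

For \(x \in P_\alpha\) define \(\theta_x z_\beta(c, q)\) as the image of the same
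expression in \(G_\Psi\) for a good \(\Psi \ni \alpha, \beta\). For
\(\beta \neq \pm\alpha\) it is given by \eqref{action}, so it does not depend on
\(\Psi\). For \(\beta = \pm\alpha\) it equals \([\up{xq}m]\), where \(m\) is the
word from the proof of lemma \ref{independence} in any irreducible ample plane
of \(\Psi\). Any two such planes lie in one good subsystem, so again there is no
dependence on \(\Psi\).

We have to check that \(\theta_x\) preserves the relations of each plane
\(\Pi\), and that the relations of \(E\) from \(\Pi\) hold on each generator
\(z_\gamma\). Both claims are known if all the roots involved lie in a good
subsystem. Otherwise they span a subsystem \(\Psi_1 \times \Psi_2\) of type
\(\mathsf A_1 \times \mathsf A_2\). Let \(G_i \leq G\) be generated by the
\(z_\beta\) with \(\beta \in \Psi_i\). Then \(G_1\) and \(G_2\) commute. The root
elements of each factor fix the generators of the other factor and map the
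generators of their own factor into its group \(G_i\). If \(\Pi = \Psi_2\), the
remaining root lies in \(\Psi_1\), and both claims are trivial. If not, then
\(\Pi\) is reducible, and its only relations not of rank one say that an element
from the first factor commutes with an element from the second. Then both claims
follow from the properties just listed.

So \(E\) acts on \(G\). The other identities used in the proof of theorem
\ref{abstract} are the commutator formulas, the description of
\(\theta_{\delta(a)}\), and the equivariance of \(\mu\). On the generators
\(z_\beta\) each of them involves one plane, so it may be checked in a good
subsystem. The proof ends as before.
\end{proof}

This is \cite[theorem 4]{Unitary}. The list given there differs from ours in the
notational points explained in section \ref{sec-roots}, and in one more
relation: \(z_\alpha\) and \(z_\beta\) commute for orthogonal long roots of a
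plane of type \(\mathsf B_2\). That relation holds in the relative Steinberg
group, so adding it changes nothing.

\begin{thebibliography}{9}

\bibitem{Keune}
F.~Keune, \emph{The relativization of \(K_2\)}, J. Algebra 54 (1978), 159--177.

\bibitem{Loday}
J.-L.~Loday, \emph{Cohomologie et groupe de Steinberg relatifs}, J. Algebra 54
(1978), 178--202.

\bibitem{Milnor}
J.~Milnor, \emph{Introduction to algebraic \(K\)-theory}, Ann. of Math. Studies
72, Princeton University Press, 1971.

\bibitem{Petrov}
V.~Petrov, \emph{Odd unitary groups}, J. Math. Sci. 130 (2005), 4752--4766.

\bibitem{Sinchuk}
S.~Sinchuk, \emph{On centrality of \(K_2\) for Chevalley groups of type
\(E_l\)}, J. Pure Appl. Algebra 220 (2016), 857--875; arXiv:1502.02463.

\bibitem{Centrality}
E.~Voronetsky, \emph{Centrality of odd unitary \(K_2\)-functor},
arXiv:2005.02926.

\bibitem{Linear}
E.~Voronetsky, \emph{Explicit presentation of relative Steinberg groups},
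arXiv:2104.09602.

\bibitem{Unitary}
E.~Voronetsky, \emph{A presentation of relative unitary Steinberg groups},
St. Petersburg Math. J. 35 (2024), no.~6, 929--957; arXiv:2206.11885. The
numbering refers to the ten-section arXiv text.

\bibitem{Cosheaves}
E.~Voronetsky, \emph{Cosheaves of Steinberg pro-groups}, arXiv:2305.18611.

\end{thebibliography}

\end{document}
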